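# Slowly synchronizing automata with six letters and with $m!$ letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d(n,k)$ be the largest reset threshold of a synchronizing $n$-state automaton with $k$ distinct non-identity letters. Don, Zantema and de Bondt proved $d(n,k)\ge n^2-3n+O(1)$ for $k=3,4,5$, and asked whether $n^2-4n+O(1)$ can be exceeded with six or more letters. We answer this question by proving $d(n,m!)\ge(n-1)(n-m+1)$, so that $d(n,6)\ge n^2-3n+2$. For $n^{\alpha n}$ letters we raise the leading coefficient from $(1-\alpha)^2$ to $1-\alpha$, and for larger alphabets we improve the order of magnitude. We also prove that adding any new letter to the Černý automaton, with exactly three exceptions, lowers its reset threshold by $\Omega(n^2)$.

## 1. Introduction

An automaton is a finite state set $Q$ with a finite set of letters, each acting as a map $Q\to Q$. Maps act on the right. A word $w$ is a *reset word* if $|Qw|=1$. An automaton with a reset word is *synchronizing*, and its *reset threshold* $\mathrm{rt}$ is the least length of such a word.

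Following [5], an automaton is *basic* if its letters act as distinct non-identity maps. We write $d(n,k)$ for the largest reset threshold of a synchronizing basic automaton with $n$ states and $k$ letters.

The Černý automaton $C_n$ has state set $\mathbb Z_n$ and two letters. The letter $a$ adds $1$, and the letter $b$ sends $0$ to $1$ and fixes the other states. Its reset threshold is $(n-1)^2$ [4]. Černý's conjecture says that this is the maximum; see [9] for a recent survey.

### Previous results

To my knowledge, the best results for general $n$ are the following, all due to Don, Zantema and de Bondt [5].

**(K1)** For $k=3,4,5$ and $n\ge3$, we have $d(n,k)\ge n^2-3n+7-k$. The witnesses are extensions of $C_n$. For fixed $k\ge6$ the best bound is $n^2-4n+O(1)$, and [5, Section 3] asks whether any series with at least six letters does better.

**(K2)** Adding $j$ transient states gives $d(n,(k+1)n^j-1)\ge d(n-j,k)$. Hence, for $2\le k\le 3n^{n-2}-1$,
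$$d(n,k)\ge\Big(n-1-\Big\lceil\log_n\tfrac{k+1}3\Big\rceil\Big)^2 .$$

**(K3)** For $n\ge5$, every basic extension of $C_n$ by a letter has reset threshold at most $(n-1)^2-1$.

Related work concerns automata in which every letter is needed for synchronization. Kisielewicz and Szykuła [8] found such ternary series with thresholds $n^2-3n+3$ and $n^2-3n+2$. Dżyga, Ferens, Gusev and Szykuła [6] found such series with threshold $n^2-O(n)$ for every fixed alphabet size. The exhaustive computations of [5] were extended to seven states in [2, 3].

### New results

**Theorem 1.** *For $2\le m\le n$ and $2\le k\le m!$, there is a strongly connected basic automaton with $n$ states, $k$ letters and reset threshold exactly $(n-1)(n-m+1)$. In particular,*
$$d(n,6)\ge n^2-3n+2\qquad(n\ge3).$$

This answers the question in (K1). The six-letter bound is tight at $n=7$: by [3, Section 2], no basic seven-state automaton with more than four letters has reset threshold above $30$.

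**Theorem 2.**

*(a) For fixed $0<\alpha<1$, we have $d(n,\lfloor n^{\alpha n}\rfloor)\ge(1-\alpha-o(1))\,n^2$.*

*(b) Let $n\ge8$ and $2\le k\le n^{n-4}$, and put $\lambda=\ln(n^n/k)$. Then*
$$d(n,k)\ge\frac{\lambda\,\min(\lambda,n)}{54\ln n}.$$

In (a), the bound (K2) gives $((1-\alpha)^2+o(1))n^2$. In (b), it gives at most $(\lambda/\ln n)^2$, so we gain an unbounded factor whenever $\lambda=o(n\log n)$. For example, the lower bound on $d(n,n!)$ rises from order $n^2/\log^2n$ to order $n^2/\log n$.

For the last result, define three maps on $\mathbb Z_n$ that agree with $a$ except as indicated:
$$c_1:\ -1\mapsto1;\qquad c_2:\ 0\mapsto2;\qquad c_3:\ -1\mapsto1,\ \ 0\mapsto2 .$$
Thus $c_1=ab$ and $c_2=ba$. Up to renumbering the states, these are the three extra letters used for (K1).

**Theorem 3.** *Let $n\ge12$, and let $x:\mathbb Z_n\to\mathbb Z_n$ be any map other than $\mathrm{id},a,b,c_1,c_2,c_3$. The extension of $C_n$ by $x$ has reset threshold at most*
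$$(n-1)^2-\frac{(n-7)(n-11)}{48}.$$

For large $n$ this gives the sharp form of (K3).

**Corollary 4.** *Let $n\ge65$. For $k=3,4,5$, the largest reset threshold of a basic $k$-letter extension of $C_n$ is exactly $n^2-3n+7-k$. For $k\ge6$ it is at most $\frac{47}{48}n^2+O(n)$.*

So the six-letter question could not have been answered by extending $C_n$.

## 2. The construction

Fix integers $2\le q\le N\le n$. Let $Q=\{1,\dots,n\}$ and $Z=\{q,\dots,n\}$. Define the *height* of a state by
$$H(i)=i\quad(i\le N),\qquad H(i)=q\quad(i>N).$$

In this section, $a$ is the map with $ia=i+1$ for $i<q$ and $za=1$ for $z\in Z$.

Call a map $f:Q\to Q$ *local* if it fixes $1,\dots,q-1$ and, for every $z\in Z$, one of the following holds:

- $zf\in Z$ and $H(zf)\le H(z)+1$;
- $H(z)=N$ and $zf=1$.

A transition of the second kind, made by a local map, is a *jump*. Let $b$ be the local map that sends $z\in Z$ to the state $H(z)+1$ if $H(z)<N$, and to $1$ if $H(z)=N$.

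Let $\Sigma(n,N,q)$ consist of $a$ and all local maps other than the identity. The identity is local and $a$ is not, so $|\Sigma(n,N,q)|$ equals the number of local maps.

Put $s=n-N$. A state of $Z$ of height $h$ has exactly $s+h-q+2$ permitted images. These are the $s+h-q+1$ states of $Z$ of height at most $h$, together with $h+1$ if $h<N$, or $1$ if $h=N$. The images can be chosen independently, so
$$|\Sigma(n,N,q)|=(s+2)^s\prod_{h=q}^N(s+h-q+2).\tag{1}$$

**Proposition 5.** *Every alphabet $\Gamma$ with $\{a,b\}\subseteq\Gamma\subseteq\Sigma(n,N,q)$ defines a basic automaton on $Q$ with reset threshold exactly $(N-1)(q-1)$.*

*Proof. Upper bound.* The word $\beta=b^{N-q+1}$ fixes $1,\dots,q-1$ and sends $Z$ to $1$. Hence $Q\beta=\{1,\dots,q-1\}$. The letter $a$ permutes $1,\dots,q$ cyclically, so
$$\{1,\dots,j\}\,a^{q-1}\beta=\{1,\dots,j-1\}\qquad(2\le j\le q-1).$$
Thus $\beta(a^{q-1}\beta)^{q-2}$ is a reset word. Its length is
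$$(N-q+1)+(q-2)N=(N-1)(q-1).$$

*Lower bound.* Define the *phase* of a state $i$ to be $\min(i,q)$ modulo $q$. The letter $a$ adds $1$ to every phase. A local map preserves the phase, except that a jump adds $1$.

Let $w$ be a reset word containing $A$ occurrences of $a$. For $1\le i\le q$, let $J_i$ be the number of jumps on the path that starts at $i$ and reads $w$. All these paths end at the same state, so $i+A+J_i$ modulo $q$ does not depend on $i$. The nonnegative integers $J_1,\dots,J_q$ are therefore distinct, and some $J_i\ge q-1$.

Follow the path from this $i$. It starts at height at most $q$, and no letter raises the height by more than $1$. A jump starts at height $N$ and ends at height $1$. So the first jump occurs at step $N-q+1$ or later, and consecutive jumps are at least $N$ steps apart. Hence $|w|\ge(N-q+1)+(q-2)N$. ∎

**Proof of Theorem 1.** Take $N=n$ and $q=n-m+2$. By (1) there are $2\cdot3\cdots m=m!$ letters. Choose $k$ of them, including $a$ and $b$, and apply Proposition 5. The cycle $1\to2\to\dots\to n\to1$ uses only $a$ and $b$, so the automaton is strongly connected. ∎

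For $m=2$ this is $C_n$. For $m=3$ the six letters are as follows.

| state | $a$ | $b$ | $f_1$ | $f_2$ | $f_3$ | $f_4$ |
|---|---|---|---|---|---|---|
| $i\le n-2$ | $i+1$ | $i$ | $i$ | $i$ | $i$ | $i$ |
| $n-1$ | $1$ | $n$ | $n-1$ | $n$ | $n$ | $n-1$ |
| $n$ | $1$ | $1$ | $1$ | $n-1$ | $n$ | $n-1$ |

Some restrictions of this automaton are known. The letters $\{a,b\}$ give the series $\mathscr E_n$ of Ananichev, Gusev and Volkov [1]. The letters $\{a,f_1,f_2\}$ and $\{a,f_1,f_3\}$ give the two ternary series of [8]. The idea of slowing synchronization by a detour through an auxiliary state comes from these examples; compare also [6]. The new point is that all local maps can be admitted at once, for a detour of any length, at no cost.

**Proof of Theorem 2.** (a) By Stirling's formula, the least $m$ with $m!\ge n^{\alpha n}$ is $(\alpha+o(1))n$. Apply Theorem 1.

(b) We have $4\ln n\le\lambda\le n\ln n$. Put
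$$q=\Big\lfloor\frac{\lambda}{2\ln n}\Big\rfloor,\qquad N=\Big\lfloor\frac{\lambda n}{2n+\lambda}\Big\rfloor .$$
Since $\ln n\ge2$, we have $2n+\lambda\le2n\ln n$, and so $2\le q\le N<n$. The definitions also give $q\ln n\le\lambda/2$ and $nN/(n-N)\le\lambda/2$. By (1) and the inequality $\ln(1-u)\ge-u/(1-u)$,
$$|\Sigma(n,N,q)|\ge(n-N)^{n-q}\ge n^{n-q}\Big(1-\frac Nn\Big)^n\ge n^ne^{-\lambda}=k .$$
Now apply Proposition 5. As $\lfloor u\rfloor-1\ge u/3$ for $u\ge2$,
$$d(n,k)\ge(N-1)(q-1)\ge\frac{\lambda^2n}{18(2n+\lambda)\ln n}\ge\frac{\lambda\min(\lambda,n)}{54\ln n}.\qquad∎$$

## 3. Extensions of the Černý automaton

From now on $Q=\mathbb Z_n$ with $n\ge12$, the letters $a,b$ are those of $C_n$, and $x:Q\to Q$ is arbitrary. Whenever states are compared or used as integers, we represent them by $1,\dots,n$. Put
$$r=\lfloor n/4\rfloor,\qquad\sigma=r-1,\qquad R=\{r+1,\dots,n\}.$$

We follow preimages of circular arcs, as Eppstein [7] did for letters preserving a cyclic order. Our letter $x$ need not preserve that order. We show that either $x$ saves linearly many steps for linearly many arc sizes, or $x$ is one of six maps.

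### 3.1 Moves and savings

A *move* replaces a set $S$ by its preimage under $a$, $b$ or $x$. A sequence of $j$ moves from a singleton to $Q$, read backwards, is a reset word of length $j$.

For $p\ne y$, the *arc* $[p,y)$ is $\{p,p+1,\dots,y-1\}$, read cyclically. Arcs are thus nonempty proper subsets of $Q$. Write $I_\ell=[0,\ell)$ for $1\le\ell<n$, and $I_n=Q$.

A *head* of a nonempty proper subset $S$ is a state $p\in S$ with $p-1\notin S$. Such a set is an arc exactly when it has one head. Let $h(S)\in\{1,\dots,n\}$ be the least head, and put $h(Q)=n$. Define
$$P(S)=n(n-1-|S|)+h(S).$$
In particular, $P(I_\ell)=n(n-\ell)$.

The *saving* of a sequence of $j$ moves from $S$ to $S'$ is $P(S)-P(S')-j$. Savings add under concatenation.

The *default move* from $S\ne Q$ is to $Sa^{-1}=S-1$ if $h(S)>1$, and to $Sb^{-1}=S\cup\{0\}$ if $h(S)=1$. Every default move has nonnegative saving. We need two further facts.

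**(D1)** From an arc of size $\ell$ with head $p$, exactly $p$ default moves lead to $I_{\ell+1}$.

**(D2)** If $S$ has at least two heads, then some sequence of at most $n+1$ default moves increases its size by $2$ and saves at least $h(S)-1$.

Fact (D1) is immediate. For (D2), let $p_1<p_2$ be the two least heads. After $p_1$ moves the size is $|S|+1$ and the least head is $p_2-p_1+1$. After $p_2$ moves in total the least head is $1$, and the saving so far is $n+p_1-1-p_2\ge p_1-1$. One more move increases the size again.

Call $\ell\in\{1,\dots,n-1\}$ *fast* if, for some $L\ge1$, at most $L(n-\sigma/3)$ moves lead from $I_\ell$ to $I_{\ell+L}$. Let $E$ be the set of fast sizes, also viewed as a subset of $\mathbb Z_n$.

**Lemma 6.** *The extension of $C_n$ by $x$ has reset threshold at most $(n-1)^2-\frac\sigma3(|E|-1)$.*

*Proof.* One move leads from $\{1\}$ to $I_2$. From $I_\ell$, use the sequence in the definition if $\ell$ is fast. Otherwise use $n$ default moves to reach $I_{\ell+1}$. Continue until $Q$ is reached.

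Every fast size other than $1$ lies in the range $\ell,\dots,\ell+L-1$ of one of the fast sequences used. So their values of $L$ sum to at least $|E|-1$, and the number of moves is at most $1+n(n-2)-\frac\sigma3(|E|-1)$. ∎

**Lemma 7.** *Let $[p,y)$ have size $\ell$. Suppose that $T=[p,y)x^{-1}$ has size $\ell+g$ with $g\ge0$, and put*
$$\Delta=\begin{cases}gn+p-h(T)-1&\text{if $T$ is an arc or }T=Q,\\ gn+p-2&\text{otherwise.}\end{cases}$$
*If $\Delta\ge\sigma$, then $\ell$ is fast.*

*Proof.* From $I_\ell$, make $n-p$ default moves to reach $[p,y)$, and then move to $T$. This last move saves $gn+p-h(T)-1$. Apply (D2) as long as the current set has at least two heads, say $j$ times. If the result is not $Q$, finish with (D1).

We arrive at $I_{\ell+L}$ for some $L\ge1$, after $M$ moves, say. The total saving satisfies $Ln-M\ge\Delta\ge\sigma$. This proves the lemma if $L\le3$.

Suppose $L\ge4$. If the final step (D1) was used, then $L\ge2j+1$ and $M\le2n+j(n+1)$. Otherwise $L\ge2j$ and $M\le n+j(n+1)$. In both cases $M\le2n+(L-1)(n+1)/2$. Therefore
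$$Ln-M\ge\frac{L(n-1)}2-\frac{3n-1}2\ge\frac{L(n-3)}8\ge\frac{Ln}{12}\ge\frac{L\sigma}3.\qquad∎$$

Since $\sum_v(|vx^{-1}|-1)=0$, there is a function $W:\mathbb Z_n\to\mathbb Z$ with
$$W(v+1)-W(v)=|vx^{-1}|-1 .$$
Normalize it so that $\max W=0$. Writing $T(p,y)=[p,y)x^{-1}$, we have
$$|T(p,y)|=|[p,y)|+W(y)-W(p).\tag{2}$$

**Lemma 8.** *Let $p\ne y$ and $y-p\notin E$.*

*(i) If $p\in R$, then $W(y)\le W(p)$. If equality holds, then $T(p,y)$ is an arc with head at least $p-\sigma$.*

*(ii) For every $p$, we have $W(y)\le W(p)+1$. If equality holds and $T(p,y)\ne Q$, then $T(p,y)$ is an arc with head greater than $p$.*

*Proof.* Put $g=W(y)-W(p)$ and $T=T(p,y)$. By Lemma 7, $\Delta<\sigma$ whenever $g\ge0$.

(i) Here $p\ge\sigma+2$. If $g\ge1$, then $\Delta\ge p-1$. If $g=0$ and $T$ is not an arc, then $\Delta=p-2$. Both cases are impossible. If $g=0$ and $T$ is an arc, then $p-h(T)-1<\sigma$, as claimed.

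(ii) If $g\ge2$, then $\Delta\ge n$. If $g=1$ and $T$ either has at least two heads or is an arc with $h(T)\le p$, then $\Delta\ge n-1$. Both cases are impossible. ∎

### 3.2 Letters with few fast sizes

**Proposition 9.** *If $|E|\le n/4-2$, then $x\in\{\mathrm{id},a,b,c_1,c_2,c_3\}$.*

*Proof.*

**Step 1: $W=0$ on $R$, and $W\in\{0,-1\}$ everywhere.**

Choose $y_0$ with $W(y_0)=0$. By Lemma 8(i), $W(p)=0$ for every $p\in R$ with $y_0-p\notin E$. So $W$ has at least $n-r-|E|\ge n/2+2$ zeros.

Consequently, for every $p$ there is a zero $y\ne p$ of $W$ with $y-p\notin E$. Lemma 8 now gives $W(p)\ge-1$, and $W(p)=0$ if $p\in R$.

In particular, each $v\in\{r+1,\dots,n-1\}$ has exactly one preimage under $x$. Denote it by $v^*$.

**Step 2: $v\mapsto v^*$ agrees with a rotation or a reflection.**

Let $r+1\le v\le n-2$. There are at least $n-r-3-3|E|\ge3$ states $y\in R\setminus\{v,v+1,v+2\}$ such that none of $y-v$, $y-v-1$, $y-v-2$ lies in $E$. For each such $y$, Lemma 8(i) shows that
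$$T(v,y)\supset T(v+1,y)\supset T(v+2,y)$$
are all arcs. The second is obtained by deleting $v^*$, and the third by then deleting $(v+1)^*$.

Deleting a point from an arc leaves an arc only if that point is an end. So $v^*$ and $(v+1)^*$ are either adjacent or the two ends of $T(v,y)$. In the latter case, (2) gives $v^*-(v+1)^*\equiv\pm(y-v-1)\pmod n$, which holds for at most two values of $y$. Hence they are adjacent.

The map $v\mapsto v^*$ is injective, so its successive steps $\pm1$ all have the same sign. It therefore agrees with a reflection $\rho(v)=\kappa-v$, or with a rotation $\rho(v)=v-t$ where $0\le t<n$. It follows that
$$T(p,y)=\rho\big([p,y)\big)\qquad\text{for all distinct }p,y\in R.\tag{3}$$
For $p<y$ this is immediate, and for $p>y$ it follows by taking complements.

**Step 3: $\rho$ is a rotation with $t\in\{0,1\}$.**

There are at least $n-r-1-|E|>r$ states $y\in R\setminus\{n\}$ with $y\notin E$. For each of them, Lemma 8(i) places the head of $T(n,y)$ in the $r$-element set $\{n-\sigma,\dots,n\}$.

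If $\rho$ were a reflection, these heads would be the distinct states $\kappa-y+1$, which is impossible. So $\rho$ is a rotation. The head is then $n-t$, and hence $t\le\sigma$.

Suppose $t\ge2$, and fix any $\ell\in\{1,\dots,n-1\}$. Call $p$ *eligible* if both $p$ and $p+\ell$ (modulo $n$) lie in $R$. At least $n-2r\ge n/2$ positions are eligible, and position $1$ is not.

Start from $I_\ell$. While the head $p$ exceeds $1$, use $x$ if $p$ is eligible and $a$ otherwise. By (3), each $x$-move shifts the arc so that its head becomes $p-t\ge2$. When the head reaches $1$, use $b$ to obtain $I_{\ell+1}$.

Every eligible position is among $p,p-1,\dots,p-t+1$ for some $x$-move made at $p$. So if there are $j$ such moves, then $jt\ge n/2$. The total number of moves is
$$n-j(t-1)\le n-jt/2\le 3n/4 .$$
Thus every $\ell$ is fast, contrary to the hypothesis. Hence $t\in\{0,1\}$.

**Step 4: identifying $x$.**

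Fix any $p\in Q$. Choose $y\in\{r+2,\dots,n-1\}$ such that, for both $u\in\{p,p+1\}$:

- $y\ne u$;
- $y-u\notin E$ if $W(u)=-1$;
- $u-y\notin E$ if $W(u)=0$.

This is possible because $n-r-2>2|E|+2$.

The set $T(u,y)$ contains $(y-1)^*=y-1-t$ and does not contain $y^*=y-t$. It is also an arc. If $W(u)=-1$, this follows from Lemma 8(ii). If $W(u)=0$, its complement $T(y,u)$ is an arc by Lemma 8(i). Its size is given by (2), so
$$T(u,y)=\big[\,u-t+W(u),\ y-t\,\big).\tag{4}$$

If $W(p)=-1$ and $p\ge t+2$, then $T(p,y)$ has head $p-t-1\in\{1,\dots,p-1\}$, contradicting Lemma 8(ii). Thus $W$ vanishes outside $\{1,\dots,t+1\}$.

Finally, $px^{-1}=T(p,y)\setminus T(p+1,y)$. By (4), this set consists of the $1+W(p+1)-W(p)$ consecutive states starting at $p-t+W(p)$. So $t$ and $W$ determine $x$, and there are six possibilities.

| $t$ | $0$ | $0$ | $1$ | $1$ | $1$ | $1$ |
|---|---|---|---|---|---|---|
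| $\{p:W(p)=-1\}$ | $\emptyset$ | $\{1\}$ | $\emptyset$ | $\{1\}$ | $\{2\}$ | $\{1,2\}$ |
| $x$ | $\mathrm{id}$ | $b$ | $a$ | $c_1$ | $c_2$ | $c_3$ |

This proves the proposition. ∎

**Proof of Theorem 3.** By Proposition 9, $|E|>n/4-2$, and so $|E|-1\ge(n-11)/4$. Also $\sigma\ge(n-7)/4$. Apply Lemma 6. ∎

**Proof of Corollary 4.** For $n\ge65$ we have $(n-7)(n-11)>48(n-1)$, so the bound of Theorem 3 is below $n^2-3n+2$. Adding letters cannot increase a reset threshold. The bound therefore applies to every basic extension with a letter outside $\{a,b,c_1,c_2,c_3\}$. This includes every basic extension with at least six letters.

It remains to consider subsets of these five letters. The proof of [5, Theorem 3] shows that
$$\{a,b,c_3\},\qquad\{a,b,c_1,c_3\},\qquad\{a,b,c_1,c_2,c_3\}$$
have reset thresholds $n^2-3n+4$, $n^2-3n+3$ and $n^2-3n+2$, respectively.

Every other proper extension within this set contains $c_1=ab$ or $c_2=ba$. Either letter shortens the reset word $b(a^{n-1}b)^{n-2}$ by $n-2$ letters, to length $n^2-3n+3$. The stated maxima follow. ∎

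## 4. What remains open

For fixed $k\ge7$, our results do not improve on $n^2-4n+O(1)$. We do not know whether six is the largest alphabet size that allows $n^2-3n+O(1)$.

We have not optimized the constant $1/48$ in Theorem 3. It cannot exceed $1/2$, because adding the letter $x=a^2$ at most halves the reset threshold.
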